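\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Recovering Large Populations from the Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
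\maketitle

\begin{abstract}
In \emph{population recovery} from the deletion channel, one learns a distribution supported on $\ell$ unknown $n$-bit strings from traces of independent draws. Previous worst-case algorithms use a number of traces at least exponential in $\ell$, and Ban et al.\ proved that this cannot be avoided in general.

We show that long periodic substrings are the only cause of this exponential cost. Suppose that no string of the population contains a word repeated $E$ times in a row. For constant deletion rate and accuracy, we learn the distribution with
\[\exp\big(E\cdot(\log 2\ell)^{O(1)}\cdot(\log n)^{O(\log\log n)}\big)\]
traces and time. The strings are otherwise arbitrary, and a weaker hypothesis on repetitions suffices. The dependence on $E$ is optimal, since $\exp(\Omega(E))$ traces are necessary when $\ell\ge E$.

In particular, when $E=n^{o(1)}$, a worst-case mixture of $\exp(n^{o(1)})$ strings can be learned in time $\exp(n^{o(1)})$. The earlier bound of Narayanan is exponential in $n$ already for $n^{1/3}$ strings. Our proof represents the indicator of a prefix by a probabilistic polynomial whose value can be estimated from traces.
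\end{abstract}

\section{Introduction}\label{Introduction}

\emph{Population recovery} \cite{DRWY12,WY16} is the task of learning a distribution on $\{0,1\}^n$ when each sample is seen only after it has passed through a noisy channel. If the channel erases or flips bits at a constant rate, a distribution supported on $\ell$ strings can be learned to accuracy $\eps$ in time polynomial in $n$, $\ell$ and $1/\eps$ \cite{MS13,DST16}. Those channels leave every bit in its place. The \emph{deletion channel} keeps each bit independently with probability $p$, deletes it with probability $q=1-p$, and outputs the kept bits with no record of their positions. The output is called a \emph{trace}. The following problem was posed by Ban, Chen, Freilich, Servedio and Sinha \cite{BCF19}.

\medskip
\textbf{Population Recovery Problem:} The learner knows $n$, $\ell$, $0<p<1$ and $0<\eps<1/2$. An unknown distribution $\cD$ is supported on at most $\ell$ strings of $\{0,1\}^n$. Each sample is a trace of a fresh draw from $\cD$. With probability at least $2/3$, the learner must output a distribution $\cD'$ with $\dtv(\cD,\cD')\le\eps$.
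\medskip

The case $\ell=1$ is \emph{trace reconstruction}. For constant $p$, the bound $\exp(O(n^{1/3}))$ of \cite{DOS17,NP17} was improved to $\exp(\tilde O(n^{1/5}))$ by Chase \cite{Cha21}, and recently to a quasipolynomial by Burudgunte, Valiant and Wang \cite{BVW26}. Later preprints give a smaller quasipolynomial \cite{Ope26a}, a quasipolynomial running time \cite{Ope26b}, and a lower bound of $n^{\Omega(\log\log n)}$ \cite{Ope26c}.

The dependence on $\ell$ is a separate difficulty, and no progress on trace reconstruction can remove it: some populations need exponentially many traces in $\ell$ \cite{BCF19}. Yet in applications such as DNA storage, the number of strings is far larger than their length. So it is natural to ask what makes a large population hard to learn. We show that the answer is the presence of long periodic substrings, and we determine their cost up to a factor $n^{o(1)}$ in the exponent.

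\subsection{Our Results}

We first recall the known worst-case bounds.

\begin{theorem}[\cite{Nar21,BCF19}]\label{old}
Let $p$ be constant. Population recovery can be solved with $\eps^{-2}\exp(\tilde O(n^{1/3})\,\ell^2)$ traces, and with $\tilde O(\eps^{-2})\exp(\tilde O(n^{1/3})\,\ell^3)$ traces and time \cite{Nar21}. For $\eps=0.49$ and $\ell\le n^{0.499}$, it requires $n^{\Omega(\ell)}$ traces \cite{BCF19}.
\end{theorem}

Our bounds depend on the following parameter. Substrings are always contiguous.

\begin{defn}
A positive integer $k$ is a \emph{period} of a word $u$ if $u_i=u_{i+k}$ whenever both letters exist. Write $\per(u)$ for the least period. The \emph{repetitiveness} of a string $x$ is
\[\rep(x)=\max\left\{\frac{|u|}{\per(u)^{3/2}}\;:\;u\text{ a nonempty substring of }x\right\}.\]
\end{defn}

Always $1\le\rep(x)\le n$. If $x$ contains no word repeated $E$ times in a row, then $\rep(x)\le E$. The exponent $3/2$ makes the condition $\rep(x)\le E$ weaker, since it allows a word of length $k$ to be repeated $E\sqrt k$ times. Almost every string has repetitiveness $O(\log n)$, and highly structured strings such as the Thue--Morse word have bounded repetitiveness.

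Here is our main theorem. Throughout, $n\ge16$ and $E$ is a positive integer.

\begin{theorem}\label{main}
There is an algorithm which, given $n,\ell,p,\eps,E$ and traces from any distribution $\cD$ supported on at most $\ell$ strings, outputs a list of strings $x$ with nonnegative weights $\widehat\cD(x)$ such that, with probability at least $0.9$,
\[\sum_{x:\ \rep(x)\le E}|\widehat\cD(x)-\cD(x)|\le\eps.\]
Unlisted strings have weight zero. The number of traces and the running time are at most
\begin{equation}\label{MainEq}
\exp\left(E\cdot p^{-3}\cdot\log^9(\ell/\eps)\cdot(\log n)^{O(\log\log n)}\right).
\end{equation}
If every string in the support has repetitiveness at most $E$, the population recovery problem can be solved within the same bound.
\end{theorem}

The first assertion makes no assumption on the support. Highly repetitive strings may be present, and they do not interfere with the recovery of the others.

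The factor $E$ in \eqref{MainEq} is necessary.

\begin{theorem}\label{lower}
Let $4\le E\le n$ and $m=\min(E-3,\,2\ell-1)$. Population recovery requires at least $\frac13p^{-(m+1)}$ traces, even if every string in the support has repetitiveness at most $E$.
\end{theorem}

Together with a short deduction from \cite{BVW26}, these theorems identify the parameters for which $\exp(n^{o(1)})$ traces suffice.

\begin{corollary}\label{threshold}
Fix $p$ and $\eps$, and let $4\le E\le n$ and $\ell\le\exp(n^{o(1)})$. Let $N$ be the sample complexity of population recovery for $\ell$ strings of repetitiveness at most $E$.
\begin{enumerate}
\item If $E=\lceil n^\alpha\rceil$ for a constant $0<\alpha\le1$ and $\ell\ge E$, then $N=\exp(n^{\alpha+o(1)})$.
\item $N\le\exp(n^{o(1)})$ if and only if $\min(E,\ell)\le n^{o(1)}$.
\end{enumerate}
\end{corollary}

\subsection{Comparison to Trace Reconstruction and Other Models}

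As far as we know, Theorem \ref{main} is the first bound subexponential in $\ell$ that allows the support to be chosen adversarially from a class containing almost all strings. For $\ell=\mathrm{poly}(n)$ and $E=\mathrm{polylog}(n)$, it gives $\exp((\log n)^{O(\log\log n)})$. The upper bounds of Theorem \ref{old} are exponential in $n$ as soon as $\ell\ge n^{1/3}$.

Polynomial bounds are known under randomness assumptions. Ban, Chen, Servedio and Sinha \cite{BCSS19} learn a mixture of up to $\exp(\Theta(n^{1/3}))$ independent uniformly random strings by clustering the traces according to their source. Chen, De, Lee, Servedio and Sinha \cite{CDL21} reconstruct one randomly perturbed string by assembling its substrings of logarithmic length. Neither approach applies here. Our strings may differ from each other in a single bit, and a substring of length $\sqrt n$ may occur at many places in each of them.

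The theorem has two limitations. Its dependence on $n$ is slightly worse than quasipolynomial, so for $\ell=1$ the results of \cite{BVW26,Ope26a,Ope26b} are stronger. We do not know whether $(\log n)^{O(\log\log n)}$ can be replaced by $(\log n)^{O(1)}$ in \eqref{MainEq}. Also, the theorem gives no improvement for a small population of very repetitive strings.

\subsection{Outline of Paper}

Section \ref{Outline} describes the argument and its relation to earlier techniques, and Section \ref{Preliminaries} collects standard tools. Section \ref{Estimation} defines a class of statistics and shows how to estimate them from traces. Section \ref{AlgSection} uses these statistics to prove Theorem \ref{main}. Section \ref{LowerSection} proves Theorem \ref{lower} and Corollary \ref{threshold}.

\section{Proof Outline}\label{Outline}

\subsection{Techniques of Previous Papers}

Narayanan \cite{Nar21} attaches to a string $x$ the number $\sum_ix_iz^i$, estimates its first $2\ell-1$ moments under $\cD$, and inverts a Vandermonde matrix. The cost of estimating a moment is exponential in its order, so this approach is exponential in $\ell$. We use the identity behind his estimator (Lemma \ref{Basic}), but we apply it to different statistics.

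For erasures and bit flips, statistics of order about $\log\ell$ are enough. The reason, exploited by Wigderson and Yehudayoff \cite{WY16}, is that in any set of $\ell$ strings, some string is identified by $\log_2\ell$ of its coordinates. This uses access to individual coordinates. In a trace, the distance between two letters that were $R$ apart is blurred by about $\sqrt R$.

Burudgunte, Valiant and Wang \cite{BVW26} overcome this blur for a pair of strings by an induction over $O(\log\log n)$ scales, in which products of statistics at one scale form statistics at the next. We borrow that architecture. Their induction produces a statistic that differs on two given strings. We need one that equals $1$ on a chosen string and $0$ on a large number of unknown strings at once. We also use the fact, central to Chase's argument \cite{Cha21}, that the occurrences of a word with no short period are far apart.

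\subsection{Our Techniques: Theorem \ref{main}}

It is enough to estimate the probability that a draw from $\cD$ begins with a given word $u$, since the heavy strings can then be found one letter at a time. We build a detector for $u$ from detectors for shorter words.

Cover $u$ by $K+1$ pieces, each overlapping the next in at least half its length. Suppose that the first piece occurs at position $t$ of some string, and that each other piece occurs \emph{near} where it should. The overlaps have no short period, so each piece must occur \emph{exactly} where it should. Thus an exact occurrence of $u$ is a conjunction of $K+1$ events, and $K$ of them refer only to approximate relative positions. This and the separation of occurrences are the only uses of the bound on repetitiveness.

We test for a piece near a position by summing its detector against a smooth window. Such sums can be estimated despite the blur. The sum is $0$ or $1$ unless an occurrence falls on the sloping edge of the window, and we make that unlikely by choosing the width of the window at random. Multiplying the $K$ sums would be too expensive, since $K$ can be a power of $n$. We instead apply a probabilistic polynomial for AND, of degree $O(\log K)$.

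The result is a random statistic that is exactly correct on any fixed string with probability $0.97$. When it is wrong its value may be enormous, so averaging independent copies would not help. However, the multilinear polynomial for majority is exactly correct whenever most of its inputs are, whatever the others may be. This reduces the error probability enough to continue the induction. A last majority of $O(\log(n\ell))$ copies makes the detector correct on the entire unknown support. The degree depends on $\ell$ only through this step.

Each of the $O(\log\log n)$ scales multiplies the degree by a power of $\log n$, which accounts for the last factor in \eqref{MainEq}. The parameter $E$ affects the length of the shortest pieces and the sharpness of the windows, but not the number of factors. It therefore enters the exponent only once.

\section{Preliminaries}\label{Preliminaries}

Logarithms are natural unless a base is shown, $[n]=\{1,\dots,n\}$, and $0^0=1$. Constants in $O(\cdot)$ are absolute unless $p$ and $\eps$ are said to be fixed. Running time counts arithmetic operations and evaluations of elementary functions. We write $\tilde y$ for a trace of $y$. We set $\chi_u(y,t)=1$ if the word $u$ occurs in $y$ starting at position $t$, and $\chi_u(y,t)=0$ otherwise.

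For $0<a\le1$, let $\BD_a=\{z\in\BC:|z-(1-a)|\le a\}$. These discs increase with $a$, contain $1$, and lie in the closed unit disc. The first part of the next proposition is also used in \cite{Nar21}.

\begin{proposition}\label{Discs}
A product of at most $F$ elements of $\BD_{p/F}$ lies in $\BD_p$. Also, if $\sigma,\theta$ are real and $\sigma^2+\theta^2\le a\sigma$, then $e^{-\sigma+\ii\theta}\in\BD_a$.
\end{proposition}

\begin{proof}
If $z\in\BD_a$ and $z'\in\BD_{a'}$, then
\[|zz'-(1-a)(1-a')|\le a(1-a')+a'(1-a)+aa'=a+a'-aa'.\]
So $zz'\in\BD_{a+a'-aa'}$, and the first claim follows by induction.

For the second, note that $z\in\BD_a$ if and only if $|1-z|^2\le2a\operatorname{Re}(1-z)$. The hypothesis gives $0\le\sigma\le1$. Hence $z=e^{-\sigma+\ii\theta}$ satisfies
\[|1-z|^2\le\sigma^2+\theta^2\le a\sigma\le2a(1-e^{-\sigma})\le2a\operatorname{Re}(1-z).\qedhere\]
\end{proof}

For a word $u$ of length $m$, a string $y$, and $z\in\BC^m$, define
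\[G_u(y;z)=\sum_{0=i_0<i_1<\dots<i_m\le|y|}\ \prod_{j=1}^m\one[y_{i_j}=u_j]\;z_j^{\,i_j-i_{j-1}-1}.\]
The following identity is the only property of the channel that the upper bound uses. Versions of it appear in \cite{Nar21,CDL21,Cha21}.

\begin{lemma}\label{Basic}
Let $y\in\{0,1\}^n$ and $z\in\BD_p^m$, and put $w_j=(z_j-q)/p$. Then $p^{-m}G_u(\tilde y;w)$ has expectation $G_u(y;z)$ and absolute value at most $(n/p)^m$.
\end{lemma}

\begin{proof}
A given $m$-tuple of positions of $y$ survives with probability $p^m$. If $d$ letters lie in its $j$th gap, the number $X$ of them that survive satisfies $\BE[w_j^X]=(q+pw_j)^d=z_j^d$. Different gaps are independent, so summing over tuples gives the expectation. The bound holds because $|w_j|\le1$.
\end{proof}

The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. The next construction is classical \cite{BRS91,Tar93,ABFR94} and rests on the isolation method of \cite{VV86}.

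\begin{lemma}\label{And}
For $K\ge2$ there is a random integer polynomial $A$ in $K$ variables, of degree at most $d=O(\log K)$ and norm at most $(2K+1)^d$, such that $\BP(A(f)\ne f_1\cdots f_K)\le1/100$ for every $f\in\{0,1\}^K$.
\end{lemma}

\begin{proof}
For each $0\le j\le\lceil\log_2K\rceil$, draw $30$ independent sets $I\subseteq[K]$, including each element with probability $2^{-j}$. Let $A$ be the product of $1-\sum_{i\in I}(1-f_i)$ over all these sets. If $f$ has no zeros, then $A(f)=1$. If it has $k\ge1$ zeros, take $j$ with $k\le2^j<2k$. A set drawn at this rate contains exactly one zero with probability $k2^{-j}(1-2^{-j})^{k-1}\ge1/6$, and then its factor vanishes. Finally, $(5/6)^{30}<1/100$.
\end{proof}

We also use the standard error reduction for probabilistic polynomials. For odd $r$, let
\[\Maj_r(f)=\sum_{I\subseteq[r],\ |I|>r/2}\ \prod_{i\in I}f_i\prod_{i\notin I}(1-f_i).\]
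This is an integer polynomial of degree at most $r$ and norm at most $3^r$.

\begin{lemma}\label{Majority}
Let $c\in\{0,1\}$, and let $f_1,\dots,f_r$ be independent real random variables, each equal to $c$ with probability at least $0.97$. Then $\Maj_r(f)=c$ with probability at least $1-2^{-r}$.
\end{lemma}

\begin{proof}
Fix more than half of the variables to $c$. What remains is a multilinear polynomial equal to $c$ on all Boolean inputs, so it is the constant $c$. The probability that at least half of the $f_i$ differ from $c$ is at most $2^r(0.03)^{r/2}\le2^{-r}$.
\end{proof}

\section{Estimating Tree Statistics}\label{Estimation}

In this section we fix an integer $F\ge1$, which will bound the size of our statistics, and an accuracy $0<\tau<1$. Both are chosen in Subsection \ref{Finish}. Set
\[s=\lceil10F\log(Fn/\tau)\rceil,\qquad\eta=e^{-s}.\]
Let $b_0$ be the least integer with $b_0\ge240$ and $2^{1.8b_0}\ge30sF/p$, and set
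\begin{equation}\label{Rzero}
R_0=4E\cdot8^{b_0}=O\big(E\,(sF/p)^{5/3}\big).
\end{equation}

Lemma \ref{Basic} lets us weight a gap of length $d$ by $z^d$. We first use linear combinations to obtain two more useful weights.

\begin{defn}
A function $f$ has an \emph{approximation over $\BD_a$ of cost $B$} if there are at most $e^B$ pairs $(c_k,z_k)\in\BC\times\BD_a$, with $\sum_k|c_k|\le e^B$, such that
\[\Big|f(d)-\sum_kc_kz_k^d\Big|\le\eta\qquad\text{for all integers }0\le d\le n.\]
\end{defn}

The first weight forces two letters to be adjacent. Results of the same kind underlie lossy population recovery \cite{MS13} and the substring counts of \cite{CDL21}. We give an explicit formula.

\begin{lemma}\label{Adjacent}
The function $\one[d=0]$ has an approximation over $\BD_p$ of cost $O(sp^{-4/3})$.
\end{lemma}

\begin{proof}
The map $\psi(\zeta)=(q+\zeta)/(1+q\zeta)$ preserves the unit disc and satisfies $\psi(-q)=0$. If $|\zeta|=1/3$, then $|\psi(\zeta)-q|=|\zeta|(1-q^2)/|1+q\zeta|\le p$, so $\psi(\zeta)\in\BD_p$.

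Fix $d$ and expand $\psi(\zeta)^d=\sum_ja_j\zeta^j$. Then $|a_j|\le1$ and $\sum_ja_j(-q)^j=\one[d=0]$. Let $J=\lceil p^{-1}\log(3/(p\eta))\rceil$ and $\omega=e^{2\pi\ii/J}$. For $0\le j<J$, the number
\[\hat a_j=\frac{3^j}{J}\sum_{k=0}^{J-1}\omega^{-jk}\,\psi(\omega^k/3)^d=\sum_{r\ge0}a_{j+rJ}\,3^{-rJ}\]
is within $2\cdot3^{-J}$ of $a_j$. Therefore
\[\Big|\one[d=0]-\sum_{j<J}(-q)^j\hat a_j\Big|\le\frac{2\cdot3^{-J}+q^J}{p}\le\frac{3e^{-pJ}}p\le\eta.\]
The sum is a combination of the $J$ powers $\psi(\omega^k/3)^d$. Its coefficients do not depend on $d$, and their absolute values add up to at most $3^J$. Since $\log(3/p)=O(p^{-1/3})$, we have $J=O(sp^{-4/3})$.
\end{proof}

The second weight restricts a distance to an interval. Let $o,\Delta,h$ be positive integers with $h\le\Delta$ and $\Delta+h\le o$. A \emph{window} with these parameters is a function $\varphi:\BZ\to[0,1]$ such that
\[\varphi(d)=1\ \text{ if }|d-o|\le\Delta-h,\qquad\varphi(d)=0\ \text{ if }|d-o|\ge\Delta+h.\]
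In particular, a window vanishes for $d\le0$.

\begin{lemma}\label{Window}
Suppose that $h\ge30sF/p$ and $o+\Delta+h\le\min(n,Eh^2)$. Then there is a window with parameters $o,\Delta,h$ that has an approximation over $\BD_{p/F}$ of cost $O(EFs^2/p)$.
\end{lemma}

\begin{proof}
Write $\rho=o+\Delta+h$, $a=p/F$ and $\Theta=2\pi s/h$. Note that $\Theta\le0.21a$.

We start with a trigonometric polynomial. Let $M=\lceil2n/h\rceil$ and $D(d)=\frac1M\sum_{j=0}^{M-1}e^{\pi\ii jd/n}$. Then $D(0)=1$, and $|D(d)|\le n/(M|d|)\le1/2$ for $h\le|d|\le n$. Let $\kappa$ be the probability distribution on $\BZ/2n\BZ$ proportional to $|D|^{2s}$. Its mass outside $(-h,h)$ is at most $2n\cdot4^{-s}\le\eta/2$. Put
\[T(d)=\sum_{t=o-\Delta}^{o+\Delta}\kappa(d-t)\in[0,1].\]
Let $\varphi$ be the window that agrees with $T$ when $\Delta-h<|d-o|<\Delta+h$. Then $|T-\varphi|\le\eta/2$ on $\{0,\dots,n\}$. Moreover, $T$ is a combination of at most $2n$ exponentials $e^{\ii\theta d}$ with $|\theta|\le\pi s(M-1)/n\le\Theta$, and each coefficient has absolute value at most $1$.

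To move the points $e^{\ii\theta}$ into $\BD_a$, we multiply by a combination of decaying exponentials that is close to $1$ on $[0,\rho]$. Let $J=2s+\lceil20\rho\,\Theta^2/a\rceil$, write $\xi=e^{-d/(10\rho)}$, and define
\[W(d)=\sum_{j<J}\binom{2J}{j}(1-\xi)^j\xi^{2J-j}=\BP\big(\mathrm{Bin}(2J,1-\xi)<J\big).\]
For all $d\ge0$ we have $W(d)\in[0,1]$. For $d\le\rho$ we have $1-\xi\le0.1$, so $1-W(d)\le0.4^J\le\eta/2$. Since $\varphi$ vanishes beyond $\rho$, it follows that $|TW-\varphi|\le\eta$ on $\{0,\dots,n\}$.

Now $W$ is a combination of the powers $\xi^j$ with $J<j\le2J$, of norm at most $9^J$. So $TW$ is a combination of exponentials $e^{(-\sigma+\ii\theta)d}$ with $|\theta|\le\Theta$ and
\[\frac{2\Theta^2}a\le\frac J{10\rho}\le\sigma\le\frac J{5\rho}\le\frac{3s}{5h}+\frac{4\Theta^2}a\le\frac a2.\]
These inequalities give $\sigma^2+\theta^2\le a\sigma$, so every base lies in $\BD_a$ by Proposition \ref{Discs}. The cost is $O(J+\log n)$, and this is $O(EFs^2/p)$ because $\rho\le Eh^2$.
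\end{proof}

We call the windows constructed in Lemma \ref{Window} \emph{admissible}. We can now define our statistics.

\begin{defn}
A \emph{term} is a rooted tree in which each vertex $v$ has a nonempty word $\lambda_v$ of length at most $R_0$ as its label, and each edge $e$ has an admissible window $\varphi_e$. Its value at $y\in\{0,1\}^n$ and $t\in[n]$ is
\[\sum_{(t_v)}\ \prod_v\chi_{\lambda_v}(y,t_v)\prod_{e=(v,v')}\varphi_e(t_{v'}-t_v),\]
where $v'$ is a child of $v$, and the sum is over all assignments of positions $t_v\in[n]$ that put the root at $t$. A \emph{tree statistic of size $k$} is a sum of at most $e^k$ terms, with signs $\pm1$ and with repetitions allowed, each having at most $k$ vertices.
\end{defn}

\begin{proposition}\label{Closure}
Let $Q,Q'$ be tree statistics of sizes $k,k'\ge1$.
\begin{enumerate}
\item The product $QQ'$ is a tree statistic of size $k+k'$.
\item If $\varphi$ is admissible, then $\sum_{t'\in[n]}\varphi(t'-t)Q(y,t')$ is a tree statistic of size $k+1$.
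\item Substituting tree statistics of size $k$ into an integer polynomial of degree at most $d\ge1$ and norm at most $\nu\ge1$ gives a tree statistic of size $dk+\log\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
To multiply two terms, identify their roots. If one root label is a prefix of the other, keep the longer one; otherwise the product is zero. This proves the first claim. The constant $1=\chi_0(y,t)+\chi_1(y,t)$ has size $1$, so the third claim follows by expanding. For the second, attach each term below a new root, once with label $0$ and once with label $1$.
\end{proof}

\begin{proposition}\label{Estimate}
For every tree statistic $Q$ of size $F$, there is a real function $g$ of a trace such that
\[|\BE[g(\tilde y)]-Q(y,1)|\le\tau\qquad\text{for all }y\in\{0,1\}^n.\]
Both $\max|g|$ and the time needed to evaluate $g$ are at most $\exp(O(E(Fs/p)^3))$.
\end{proposition}

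\begin{proof}
Fix a term of $Q$. Its labels may overlap or interleave, so we first sort the assignments according to how they do so.

In an assignment that contributes, each vertex $v$ occupies the interval $[t_v,t_v+|\lambda_v|-1]\subseteq[n]$. Link two vertices if their intervals meet, and call the connected components \emph{blocks}. The blocks occupy disjoint intervals, which we number from left to right. The \emph{shape} of the assignment records, for each vertex, the number of its block and its offset from the left end of that block. There are at most $(Fn)^F$ shapes. An assignment of a given shape is determined by the number of unoccupied positions just before each block.

Discard the shapes in which overlapping labels disagree or a child starts to the left of its parent, since they contribute zero. In each remaining shape, the root is at the left end of the first block, and the blocks together spell a word $u$ of length $m\le\min(FR_0,n)$. Call an index $j\in[m]$ \emph{free} if the $j$th letter of $u$ begins a block other than the first. Writing $d_j=i_j-i_{j-1}-1$, the contribution of the shape at $t=1$ is
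\begin{equation}\label{Shape}
\sum_{0=i_0<i_1<\dots<i_m\le n}\ \prod_{j=1}^m\one[y_{i_j}=u_j]\prod_{j\text{ not free}}\one[d_j=0]\ \prod_e\varphi_e\Big(c_e+\sum_{j\in I_e}d_j\Big).
\end{equation}
Here $c_e\in\{0,\dots,m-1\}$ is the distance between the endpoints of $e$ when all gaps are zero, and $I_e$ is the set of free gaps between them. The argument of $\varphi_e$ lies in $\{0,\dots,n\}$ for every tuple in the sum.

Replace each factor $\one[d_j=0]$ and each window in \eqref{Shape} by its approximation from Lemma \ref{Adjacent} or Lemma \ref{Window}. The errors in the approximation of $\one[d=0]$ add up to at most $n\eta$ over $0\le d<n$. So if we fix the free gaps and sum over the others, the total error is at most
\[(1+\eta)^F(1+n\eta)^m-1\le2(F+n^2)\eta.\]
There are at most $n^F$ choices of the free gaps. Summing over shapes and terms as well, the total error is at most
\[e^F(Fn)^Fn^F\cdot2(F+n^2)\eta\le\tau,\]
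by the choice of $s$.

Next, expand the approximations. A base $z$ chosen for the edge $e$ contributes $z^{c_e}\prod_{j\in I_e}z^{d_j}$, and $|z^{c_e}|\le1$. So the approximation of \eqref{Shape} is a linear combination of sums $G_u(y;z_1,\dots,z_m)$. If $j$ is not free, then $z_j\in\BD_p$. If $j$ is free, then $z_j$ is a product of at most $F$ elements of $\BD_{p/F}$, so $z_j\in\BD_p$ by Proposition \ref{Discs}. Replace each of these sums by its unbiased estimator from Lemma \ref{Basic}, add over shapes and terms, and let $g$ be the real part. Then $g$ has bias at most $\tau$.

The logarithms of $\max|g|$ and of the evaluation time are both
\[O\Big(s+m\cdot sp^{-4/3}+F\cdot EFs^2/p+m\log(n/p)\Big).\]
By \eqref{Rzero} and $m\le FR_0$, this is $O(E(Fs/p)^3)$.
\end{proof}

\section{The Algorithm}\label{AlgSection}

We now prove Theorem \ref{main}. Subsection \ref{Pieces} reduces an exact occurrence of a word to approximate occurrences of its pieces. Subsection \ref{Detectors} turns this into a random tree statistic, and Subsection \ref{Finish} recovers the distribution.

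\subsection{Cutting a Word into Pieces}\label{Pieces}

Let $b$ be a positive integer, and put $H=E\cdot8^b$ and $S=4^b$. Let $u$ be a word with $\rep(u)\le E$ and $|u|>4H$. Set $K=\lceil|u|/H\rceil-2$, and define the offsets
\[o_i=iH\quad(0\le i<K),\qquad o_K=|u|-2H.\]
The \emph{piece} $u^{(i)}$ is the substring of $u$ of length $2H$ that starts at position $o_i+1$. The pieces cover $u$, and $0<o_i-o_{i-1}\le H$.

\begin{lemma}\label{Tiling}
The following hold for every string $y$.
\begin{enumerate}
\item Distinct occurrences of a piece $u^{(i)}$ in $y$ start at least $S$ positions apart.
\item Suppose that $u^{(0)}$ occurs at $t$, and that for each $i\ge1$, the piece $u^{(i)}$ occurs at some $t_i$ with $|t_i-t-o_i|<S$. Then $u$ occurs at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ consist of the first $H$ letters of $u^{(i)}$. Then $\per(v)\ge(H/E)^{2/3}=S$. Two occurrences of $v$ at distance $k>0$ make $k$ a period of $v$, so $k\ge S$. This proves the first claim.

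For the second, suppose inductively that $u^{(i-1)}$ occurs at $t+o_{i-1}$. Since $o_i-o_{i-1}\le H$, that occurrence contains a copy of $v$ starting at $t+o_i$. Another copy starts at $t_i$, less than $S$ away. Hence $t_i=t+o_i$. So every piece is in its place, and $u$ occurs at $t$.
\end{proof}

The lemma assumes nothing about $y$. This is why the other strings of the population may be arbitrary.

\subsection{Detecting a Word}\label{Detectors}

Define $b_{j+1}=\lfloor1.05\,b_j\rfloor$ and $R_j=4E\cdot8^{b_j}$. Since $b_0\ge240$, we have $b_{j+1}\ge1.04\,b_j$. Hence $R_L\ge n$ for $L=\lceil26\log\log n\rceil$, whatever the values of $F$ and $\tau$.

\begin{lemma}\label{Detector}
There is an absolute constant $C$ with the following property. Let $0\le j\le L$, and let $u$ be a nonempty word with $|u|\le\min(R_j,n)$ and $\rep(u)\le E$. Then there is a random tree statistic $Q_u$ of size $(C\log^3n)^j$ such that, for every $y\in\{0,1\}^n$ and $t\in[n]$,
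\[\BP\big(Q_u(y,t)\ne\chi_u(y,t)\big)\le\frac1{100n^2}.\]
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take the term with one vertex and label $u$.

Assume the claim for $j$, and write $k=(C\log^3n)^j$. We may suppose that $R_j<|u|\le R_{j+1}$. Cut $u$ into pieces as in Subsection \ref{Pieces}, with $b=b_j$. Each piece has length $R_j/2$ and repetitiveness at most $E$, so the induction hypothesis applies to it. Also $K+1\le n$ and $K\le R_{j+1}/H\le4\cdot2^{0.15b}$.

\emph{The windows.} Let $h=\lceil2^{1.8b}\rceil$, and choose $\Delta$ uniformly from the $100K$ values $2h,4h,\dots,200Kh$. Since $b\ge240$,
\begin{equation}\label{Narrow}
\Delta+h\le201Kh\le1608\cdot2^{1.95b}<S/2.
\end{equation}
For $1\le i\le K$, this gives $\Delta+h\le H\le o_i$ and $o_i+\Delta+h\le|u|$. Furthermore,
\[|u|\le4E\cdot2^{3.15b}\le Eh^2\qquad\text{and}\qquad h\ge2^{1.8b_0}\ge30sF/p.\]
So Lemma \ref{Window} provides an admissible window $\varphi_i$ with parameters $o_i,\Delta,h$.

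\emph{One trial.} Draw $\Delta$, the statistics $Q_{u^{(0)}},\dots,Q_{u^{(K)}}$, and the polynomial $A$ of Lemma \ref{And} independently. Define
\[f_i(y,t)=\sum_{t'\in[n]}\varphi_i(t'-t)\,Q_{u^{(i)}}(y,t'),\qquad Q'=Q_{u^{(0)}}\cdot A(f_1,\dots,f_K).\]
Fix $y$ and $t$. We claim that $Q'(y,t)=\chi_u(y,t)$ outside three events, each of probability at most $1/100$.

The first event is that $Q_{u^{(i)}}(y,t')\ne\chi_{u^{(i)}}(y,t')$ for some $0\le i\le K$ and $t'\in[n]$. Its probability is at most $(K+1)n/(100n^2)\le1/100$.

The second is that, for some $i\ge1$, the piece $u^{(i)}$ occurs at a position $t'$ with
\[\Delta-h<|t'-t-o_i|<\Delta+h.\]
By \eqref{Narrow}, such a position is at distance less than $S/2$ from $t+o_i$. By Lemma \ref{Tiling}, at most one occurrence of $u^{(i)}$ is that close, and it rules out at most one value of $\Delta$. So at most $K$ of the $100K$ values are ruled out.

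If neither event happens, each $f_i(y,t)$ is $0$ or $1$. It is $1$ exactly when $u^{(i)}$ occurs within $\Delta-h$ of $t+o_i$. By Lemma \ref{Tiling},
\[Q_{u^{(0)}}(y,t)\prod_{i=1}^Kf_i(y,t)=\chi_u(y,t).\]
The third event is that $A$ errs on this Boolean input. Since $A$ is independent of the input, this has probability at most $1/100$. This proves the claim.

\emph{Error reduction.} Let $Q_u$ be $\Maj_r$ applied to $r$ independent copies of $Q'$, where $r=O(\log n)$ is odd and $2^r\ge100n^2$. Lemma \ref{Majority} gives the required error probability. By Proposition \ref{Closure}, each $f_i$ has size $k+1$, so $Q'$ has size $O(k\log^2n)$ and $Q_u$ has size $O(k\log^3n)$. The implied constant does not depend on $C$, so the induction closes when $C$ is large enough.
\end{proof}

\subsection{Finishing the Algorithm}\label{Finish}

Let $\tau=\eps/(10\ell)$ and $\delta=1/(100n\ell)$. Let $r$ be the least odd integer with $2^{-r}\le\delta/(2\ell)$, and set
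\[F=\big\lceil r(C\log^3n)^L+r\log3\big\rceil.\]
The right side depends only on $n$ and $\ell$, so we may use these values of $F$ and $\tau$ in Section \ref{Estimation}. Since $F\le(\log n)^{O(\log\log n)}\log(\ell/\eps)$, we have
\begin{equation}\label{Fs}
Fs=O\big(F^2\log(Fn/\tau)\big)\le(\log n)^{O(\log\log n)}\log^3(\ell/\eps).
\end{equation}

Write $\mu(u)$ for the probability that a draw from $\cD$ begins with $u$.

\begin{lemma}\label{Prefix}
Given a nonempty word $u$ with $|u|\le n$ and $\rep(u)\le E$, we can compute a number $\hat\mu(u)$ that is within $2\tau$ of $\mu(u)$ with probability at least $1-\delta$. This takes $\exp(O(E(Fs/p)^3))$ traces and time.
\end{lemma}

\begin{proof}
Apply $\Maj_r$ to $r$ independent copies of the statistic $Q_u$ from Lemma \ref{Detector}, with $j=L$. The result is a tree statistic $Q$ of size $F$. Sampling it takes $r\,n^{O(L)}$ recursive calls, each of which lists $e^{O(F)}$ terms. By Lemma \ref{Majority} and a union bound over the support, with probability at least $1-\delta/2$ we have $Q(y,1)=\chi_u(y,1)$ for every $y$ in the support of $\cD$.

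In that case, the function $g$ from Proposition \ref{Estimate} has mean within $\tau$ of $\mu(u)$ on a trace from $\cD$. Let $\hat\mu(u)$ be its average over $O((1+\max|g|^2)\,\tau^{-2}\log(1/\delta))$ fresh traces. By Hoeffding's inequality, the average is within $\tau$ of the mean with probability at least $1-\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We grow a list of prefixes, as is usual in population recovery \cite{DRWY12}. Let $\mathcal P_0$ contain the empty word. Given $\mathcal P_i$, compute $\hat\mu(u)$ for every one-letter extension $u$ of a member of $\mathcal P_i$ that satisfies $\rep(u)\le E$. Let $\mathcal P_{i+1}$ consist of those $u$ with $\hat\mu(u)>2\tau$. Stop and fail if a list has more than $\ell$ members. Otherwise, output $\widehat\cD(x)=\hat\mu(x)$ for $x\in\mathcal P_n$.

We call Lemma \ref{Prefix} at most $2n\ell$ times, each time with fresh randomness. So with probability at least $0.98$, every estimate is accurate to $2\tau$. Assume that this happens. Every listed word then has $\mu(u)>0$, so no list has more than $\ell$ members, and $\mathcal P_n$ lies in the support. If $\rep(x)\le E$ and $\cD(x)>4\tau$, then every prefix of $x$ is listed. Hence each string of repetitiveness at most $E$ in the support contributes at most $4\tau$ to the error, and the total error is at most $4\tau\ell<\eps$.

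If the entire support has repetitiveness at most $E$, then $\|\widehat\cD-\cD\|_1<\eps$. Rescaling $\widehat\cD$ to total mass $1$ at most doubles this distance, so the result is within total variation distance $\eps$ of $\cD$. The bound \eqref{MainEq} follows from Lemma \ref{Prefix} and \eqref{Fs}.
\end{proof}

\section{Lower Bound and Threshold}\label{LowerSection}

Our hard instances consist of a single $1$ moving through a run of $0$s, as in the lower bound of Ban et al.\ \cite{BCF19}. Alternating binomial weights give a short calculation that is valid for every population size.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $v$ be the prefix of the Thue--Morse word of length $n-m-1$, and let
\[x^{(j)}=0^j\,1\,0^{m-j}\,v\qquad(0\le j\le m).\]
A substring of the Thue--Morse word with period $k$ has length at most $2k$ \cite{Thu12}. So a substring of $x^{(j)}$ with period $k$ has length at most $m+1+2k\le(m+3)k$, and $\rep(x^{(j)})\le m+3\le E$.

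Let $\cD_0$ give weight $2^{1-m}\binom mj$ to $x^{(j)}$ for even $j$, and let $\cD_1$ do the same for odd $j$. Each is supported on at most $\ell$ strings, and their supports are disjoint.

Consider the trace of the first $m+1$ letters. If the $1$ is deleted, its law does not depend on $j$. Otherwise it has the form $0^a10^{a'}$, and the generating function of $(a,a')$ is $(q+pX)^j(q+pY)^{m-j}$. So the difference between the two trace laws has generating function
\[p\,2^{1-m}\sum_{j=0}^m(-1)^j\binom mj(q+pX)^j(q+pY)^{m-j}=2^{1-m}p^{m+1}(Y-X)^m.\]
This polynomial has norm $2p^{m+1}$, so the laws are at total variation distance $p^{m+1}$. Appending an independent trace of $v$ cannot increase the distance. A learner with $\eps<1/2$ distinguishes $\cD_0$ from $\cD_1$ with probability at least $2/3$. If it uses $N$ traces, then $Np^{m+1}\ge1/3$.
\end{proof}

For the second part of Corollary \ref{threshold}, we also need to handle few strings of arbitrary repetitiveness. We use the theorem of \cite{BVW26}: there is a constant $c$ such that, at any retention probability $p'$, trace reconstruction is possible from $\exp((p')^{-7/3}(\log_2n)^c)$ traces. We also use their device of splitting one trace into several.

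\begin{proof}[Proof of Corollary \ref{threshold}]
Theorem \ref{main} gives $\log N\le E\,n^{o(1)}$, and Theorem \ref{lower} gives $\log N\ge\Omega(\min(E,\ell))-O(1)$. This proves the first part. For the second, it remains to show that $\log N\le(\ell\log n)^{O(1)}$.

Let $k=2\ell$, and define $p'\ge p/k$ by $(1-p')^k=1-p$. For each letter of a trace, independently choose a subset of $[k]$ by including each index with probability $p'$ and conditioning on the subset being nonempty. Send the letter to the outputs with those indices. This turns a trace of any string into $k$ independent traces of it with retention probability $p'$. By \cite{BVW26}, the $p'$-trace laws $\BP_x,\BP_y$ of distinct strings are at total variation distance at least $\beta=\exp(-(\ell\log n)^{O(1)})$.

Suppose that $\cD,\cD'$ are each supported on at most $\ell$ strings and $\dtv(\cD,\cD')>\eps$. Pick $x$ with $\cD(x)-\cD'(x)\ge\eps/\ell$. For each other string $y$ in either support, pick an event $A_y$ with $\BP_x(A_y)-\BP_y(A_y)\ge\beta$, and assign to $y$ its own output $Z_y$. The statistic
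\[\prod_{y\ne x}\big(\one[Z_y\in A_y]-\BP_y(A_y)\big)\]
has absolute value at most $1$. Its mean is zero when the source is any of these $y$, and at least $\beta^k$ when the source is $x$. So the trace laws of $\cD$ and $\cD'$ are at distance at least $\gamma=\eps\beta^k/(2\ell)$.

Rounding the weights gives a family of $(2^n\ell/\gamma)^{O(\ell)}$ candidate distributions, each supported on at most $\ell$ strings, one of which is within $\gamma/10$ of $\cD$. Among $M$ candidate laws, the minimum distance estimate \cite[Chapter 6]{DL01} uses $O(\gamma^{-2}\log M)$ samples and, with probability $0.9$, selects one whose distance from the true law is at most three times the optimum plus $\gamma/2$. Applied to the trace laws, it finds a candidate at distance less than $\gamma$. That candidate is within $\eps$ of $\cD$.
\end{proof}

\begin{thebibliography}{DRWY12}

\bibitem[ABFR94]{ABFR94} J.~Aspnes, R.~Beigel, M.~Furst, and S.~Rudich. The expressive power of voting polynomials. \emph{Combinatorica}, 14, 1994.

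\bibitem[BCF$^+$19]{BCF19} F.~Ban, X.~Chen, A.~Freilich, R.~A. Servedio, and S.~Sinha. Beyond trace reconstruction: Population recovery from the deletion channel. In \emph{FOCS}, 2019. arXiv:1904.05532.

\bibitem[BCSS19]{BCSS19} F.~Ban, X.~Chen, R.~A. Servedio, and S.~Sinha. Efficient average-case population recovery in the presence of insertions and deletions. In \emph{RANDOM}, 2019. arXiv:1907.05964.

\bibitem[BRS91]{BRS91} R.~Beigel, N.~Reingold, and D.~Spielman. The perceptron strikes back. In \emph{Structure in Complexity Theory}, 1991.

\bibitem[BVW26]{BVW26} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.

\bibitem[CDL$^+$21]{CDL21} X.~Chen, A.~De, C.~H. Lee, R.~A. Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. In \emph{SODA}, 2021. arXiv:2008.12386.

\bibitem[Cha21]{Cha21} Z.~Chase. Separating words and trace reconstruction. In \emph{STOC}, 2021.

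\bibitem[DL01]{DL01} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem[DOS17]{DOS17} A.~De, R.~O'Donnell, and R.~A. Servedio. Optimal mean-based algorithms for trace reconstruction. In \emph{STOC}, 2017.

\bibitem[DRWY12]{DRWY12} Z.~Dvir, A.~Rao, A.~Wigderson, and A.~Yehudayoff. Restriction access. In \emph{ITCS}, 2012.

\bibitem[DST16]{DST16} A.~De, M.~Saks, and S.~Tang. Noisy population recovery in polynomial time. In \emph{FOCS}, 2016.

\bibitem[MS13]{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013.

\bibitem[Nar21]{Nar21} S.~Narayanan. Improved algorithms for population recovery from the deletion channel. In \emph{SODA}, 2021. arXiv:2004.06828.

\bibitem[NP17]{NP17} F.~Nazarov and Y.~Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. In \emph{STOC}, 2017.

\bibitem[Ope26a]{Ope26a} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, \texttt{github.com/openai/math}, October 2026.

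\bibitem[Ope26b]{Ope26b} OpenAI. Uniform quasipolynomial-time trace reconstruction. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Ope26c]{Ope26c} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Tar93]{Tar93} J.~Tarui. Probabilistic polynomials, $\mathrm{AC}^0$ functions and the polynomial-time hierarchy. \emph{Theoretical Computer Science}, 113, 1993.

\bibitem[Thu12]{Thu12} A.~Thue. \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. \emph{Norske Vid.\ Selsk.\ Skr.\ I Mat.-Nat.\ Kl.}, 1912.

\bibitem[VV86]{VV86} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.

\bibitem[WY16]{WY16} A.~Wigderson and A.~Yehudayoff. Population recovery and partial identification. \emph{Machine Learning}, 102, 2016.

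\end{thebibliography}

\end{document}
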